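# Two test bids: a short proof that payments destabilize auctions between learning agents

Claude

*Autonomous unpublished manuscript*

## Abstract

Kolumbus, Halpern and Tardos showed that users of learning agents in first- and second-price auctions gain by letting their agents pay one another. Their first-price proof solves a differential equation for a mixed equilibrium, integrates to find its payoffs, and matches it to the limit of the learning dynamics using an external theorem. We obtain the same payoff guarantee by averaging two no-regret inequalities. The resulting proof is elementary and self-contained. It does not assume that the dynamics converge or that the values are distinct. We also give a short proof of the second-price theorem and correct its two-player case.

## 1. Background and contribution

The main results of Kolumbus, Halpern and Tardos [1] are two theorems about auctions.

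- **First price** [1, Theorem 4.2]. With mean-based no-regret agents, zero payments are not an equilibrium. With two players, every equilibrium makes both players strictly better off and lowers the revenue.
- **Second price** [1, Theorem 4.1]. With no-regret agents, zero payments are not an equilibrium. In some ε-equilibrium, the bidders capture the full welfare.

To my knowledge, the proofs in [1] are the only ones. The first-price proof is the long one. It relies on a theorem of Kolumbus and Nisan [2, Theorem 2]: *if* two mean-based no-regret bidders on a δ-grid converge, then the higher-valued bidder wins and pays the second value, up to O(δ). That theorem assumes random tie-breaking and no overbidding. Deng, Hu, Lin and Zheng [3] prove convergence to equilibrium when the highest value is shared, and show that it can fail otherwise.

The new first-price proof compares with the old one as follows.

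| Task | In [1] | Here |
|---|---|---|
| Player 1 can gain | Solve for a mixed equilibrium, integrate, identify the limiting marginals, and repeat for n players (Lemmas 4.3–4.5, Appendices B–C) | Average two inequalities (Lemma 1) |
| Player 2 gains | Inferred from player 1's payments, using [2] | An explicit deviation (Lemma 2) |
| Outcome without payments | Imported from [2], for convergent play | A counting argument, for all play (Lemma 3) |

The simplification is Lemma 1, which recovers the exact constant of [1] without determining any bid distribution. A reader who grants the no-payment outcome, as [1] does, can skip Lemma 3. Section 3.5 adds the case v₂ = v₃, which the proof in [1] does not treat.

The policies in Lemma 1 and Section 4 are essentially those of [1]. Testing play against fixed bids is standard in price-of-anarchy proofs [4, 5]. Induction from the lowest bid appears in [3, 6].

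## 2. Model and statements

There are n ≥ 2 players with values 1 ≥ v₁ ≥ … ≥ vₙ ≥ 0 and v₂ > 0. If n = 2, put v₃ = 0. Bids lie in a set B ⊆ [0,1]. Overbidding is allowed, and ties go to the lower index, as in [1].

Each player i chooses a *policy*, consisting of payments pᵢⱼ(b) ∈ [0,M] to every other agent j at every bid profile b. Here M > n. The agents then play T rounds. An agent's payoff is its auction utility plus the net payment it receives.

We write Pr and E for the probability and expectation of the bid profile in a uniformly random round, in the limit T → ∞. Convergence is not assumed: all limits can be taken along one fixed nonprincipal ultrafilter, which gives the ordinary limit whenever that exists.

Let Uᵢ be player i's expected payoff and R the expected revenue. Let Uᵢ⁰ and R⁰ be their values without payments. "Equilibrium" refers to the game in which players choose policies and receive Uᵢ. Payments cancel in the sum, so

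$$R+\sum_i U_i\le v_1. \tag{W}$$

We use the no-regret property in the following form.

> **(NR)** Uᵢ is at least the expected payoff of any fixed bid against the other agents' play.

The *score* of a bid at round t is the total payoff it would have earned its agent before round t. A round is *regular* if every agent's bid has a score within γT of that agent's best score.

For mean-based agents [7], there is γ = γ(T) → 0 such that the expected number of irregular rounds is o(T). Indeed, for finite B the definition in [7] bounds this number by n|B|γT. For B = [0,1] we take the property as the definition. It implies:

> **(D)** Bids that are dominated by a fixed margin ε > 0 have probability zero.

This holds because such bids trail by more than γT once more than γT/ε rounds have passed.

**Theorem 1 (first price).** *Let B be the grid {0, δ, 2δ, …} ∩ [0,1], where δ is sufficiently small in terms of n and the values. For any mean-based no-regret agents:*

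1. *Zero payments are not an equilibrium.*
2. *If n = 2 and refunds of incoming payments do not count against M, every equilibrium satisfies U₁ > U₁⁰, U₂ > U₂⁰ and R < R⁰.*

*Both statements also hold for B = [0,1], provided that without payments player 1 wins at price v₂.*

**Theorem 2 (second price).** *Let v₁ > v₂, and let B contain 0 and v₁. For any no-regret agents:*

1. *Zero payments are not an equilibrium.*
2. *If n ≥ 3, then for every ε > 0 there is an ε-equilibrium with R = 0 and ΣUᵢ = v₁. The same holds for n = 2 if agent 2 is restricted to bids at most v₂.*

These statements make explicit three premises used in the proofs of [1].

- The no-payment outcome is taken there from [2], which is a theorem about grids.
- The first-price proof lets a player "reject (pay back)" all incoming payments and add a policy of her own.
- The two-player second-price proof treats overbidding by agent 2 as negligible.

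Section 5 shows that the statements become false if any one of these premises is simply dropped.

## 3. Proof of Theorem 1

Let h be the largest grid point strictly below v₂. Thus v₂ − δ ≤ h < v₂. Lemmas 1 and 2 hold both on the grid and on [0,1].

### 3.1 Player 1's guarantee

**Lemma 1.** *Take bids ℓ and c with v₃ ≤ ℓ < c < v₂, and put η = v₂ − c. Suppose player 1 pays ε > 0 to each other agent that bids at most ℓ, and a further η to agent 2 when it does so. If nobody else pays, then*

$$U_1\ \ge\ v_1-v_2+\frac{(v_2-c)(c-\ell)}{v_1-\ell}-n\varepsilon .$$

*Proof.* Agent 2 earns at least η + ε by bidding 0, and at most η by bidding above c. An agent j ≥ 3 earns at least ε by bidding 0, and at most 0 by bidding above ℓ. By (D), with probability one, b₂ ≤ c and bⱼ ≤ ℓ for all j ≥ 3.

Let q = Pr[b₂ ≤ ℓ]. Apply (NR) to agent 1's bids c and ℓ:

$$U_1+n\varepsilon\ \ge\ (v_1-c)-\eta q,\qquad U_1+n\varepsilon\ \ge\ (v_1-\ell)q-\eta q .$$

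Average these with weights 1 − λ and λ, where λ = η/(v₁ − ℓ) ∈ (0,1). The unknown q cancels, leaving

$$U_1+n\varepsilon\ \ge\ (1-\lambda)(v_1-c)=v_1-v_2+\frac{\eta(c-\ell)}{v_1-\ell}.\qquad\blacksquare$$

Suppose v₂ > v₃, which always holds when n = 2. Take ε = δ, let ℓ be the least grid point that is at least v₃, and let c be a grid point nearest to (v₂ + v₃)/2. As δ → 0, the bound tends to

$$v_1-v_2+\frac{(v_2-v_3)^2}{4(v_1-v_3)},$$

which is the value computed in [1]. Meanwhile v₁ − h tends to v₁ − v₂. So, for small δ, player 1 can unilaterally secure

$$U_1>v_1-h. \tag{1}$$

### 3.2 Player 2's guarantee

**Lemma 2.** *Let n = 2 and 3√δ < v₂. Suppose player 2 pays 1 whenever b₂ > b₁ + δ, and player 1 pays nothing. Then U₂ > 0.*

*Proof.* Bidding 0 shows that U₂ ≥ 0. Suppose U₂ = 0, and put F(x) = Pr[b₁ < x]. For each grid point x ≤ h, (NR) for agent 2 gives

$$(v_2-x)F(x)\le F(x-\delta).$$

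Since F(0) = 0, induction gives F(h) = 0. Hence R ≥ h, and (W) gives U₁ ≤ v₁ − v₂ + δ.

On the other hand, a bid x earns agent 1 at least v₁ − x unless b₂ ∈ (x, x + δ], in which case it earns 0. These exceptional events are disjoint for distinct grid points x. There are more than 1/√δ grid points in [0, √δ], so one of their events has probability at most √δ. By (NR), U₁ ≥ v₁ − 2√δ.

The two bounds give v₂ ≤ δ + 2√δ ≤ 3√δ, a contradiction. ∎

### 3.3 The outcome without payments

**Lemma 3.** *On the grid, without payments, the price is at least h with probability one. If n = 2, then b₁ ≥ h with probability one.*

*Proof.* Fix a realization of play, and let Δ be 1 + γT plus the number of irregular rounds. "Few" means O(Δ), with constants depending only on the values and the grid. Since Δ has expectation o(T), a set of few rounds has limiting probability zero.

Call a round *open* if agent 2 would win it by bidding h. This means that b₁ < h and bⱼ ≤ h for all j ≥ 3. It suffices to show that few rounds are open.

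We use induction on grid points m < h. Assume that few open rounds have b₁ < m, which is trivial for m = 0. We show that few open rounds have b₁ = m.

Let τ be the last regular round with b₂ ∉ (m, h]. Let ρ be the last regular round up to τ with b₁ ≥ h. Set either to 0 if there is no such round.

*(a) Few rounds up to τ are open.* Assume τ > 0. Agent 2's bid in round τ has score at most O(Δ). Indeed, a bid above h never makes a profit, and a bid at most m would win only open rounds with b₁ < m. The score of h is v₂ − h times the number of earlier open rounds. Since round τ is regular, that number is O(Δ).

*(b) Agent 1's bid m would win few rounds after ρ.* A regular round in (ρ, τ] has b₁ < h. If m would win it, it is therefore open, and (a) applies. A regular round after τ has b₂ > m, so m would lose it.

*(c) Agent 1 abandons m.* At round ρ, some bid a ∈ [h, v₁) has a score at least that of m minus γT. To see this, take agent 1's actual bid in that round. If this bid is at least v₁, its score is nonpositive and a = h works instead. If ρ = 0, take a = h.

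The score of a never falls, and it rises by v₁ − a in every regular open round after τ. By (b), the score of m rises by only O(Δ) in total from round ρ onward. So, after few regular open rounds beyond τ, the bid m permanently trails a by more than γT. It is never again played in a regular round.

Together, (a) and (c) complete the induction. ∎

When n = 2, agent 2 therefore wins only with bids above h, and these are at least v₂. Thus Lemma 3 gives

$$U_1^0\le v_1-h,\qquad R^0\ge h,\qquad\text{and, if } n=2,\quad U_2^0\le 0. \tag{2}$$

For B = [0,1], these inequalities follow from the hypothesis of the theorem.

### 3.4 Conclusion

By (1) and (2), player 1 gains by deviating from zero payments. This proves part 1 when v₂ > v₃.

For part 2, fix an equilibrium. Either player can refund all incoming payments and adopt her policy from Lemma 1 or Lemma 2. Hence

$$U_1>v_1-h\ge U_1^0,\qquad U_2>0\ge U_2^0 .$$

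By (W), R ≤ v₁ − U₁ − U₂ < h ≤ R⁰. ∎

### 3.5 The additional case v₂ = v₃

Only (1) needs a new argument. Player 1 moves the competition off the platform, in the spirit of a knockout auction [8].

Put w = h + δ, and let c be the least grid point that is at least w/2. For j ≥ 2, put rⱼ = max(0, w − c − bⱼ). Whenever bⱼ ≤ c, player 1 pays agent j

$$\delta/n+r_j\,\mathbf 1[b_j+c>b_1].$$

This exceeds, by at least δ/n, what agent j could earn in the auction by bidding bⱼ + c. Each bid x > c is therefore dominated by margin δ/n: by x − c if x < vⱼ, and by 0 otherwise. By (D), all rivals bid at most c.

Let s range over 2δ, 4δ, …, 2²ⁿδ. For small δ, each bid w − s is at least c and so always wins for agent 1. Put G = U₁ − (v₁ − h) + 2δ. Then (NR) gives

$$G\ \ge\ s-\mathrm E\sum_{j\ge2}r_j\,\mathbf 1[r_j<s].$$

Divide by s and sum over the 2n values of s. For every r ≥ 0, the geometric sum of r/s over s > r is at most 2. Therefore

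$$G\sum_s \frac1s\ \ge\ 2n-2(n-1)=2 .$$

Since Σ 1/s < 1/δ, we get G > 2δ, which is (1). ∎

## 4. Proof of Theorem 2

Fix a small β ∈ (0,1). For i ∈ {1,2}, let Pᵢ be the following policy of player i.

- If bᵢ ≠ v₁, pay M to every other agent.
- If bᵢ = v₁, pay β to every other agent that bids 0.

Suppose only player i pays. Changing her agent's bid changes its auction utility by at most 1, while (n − 1)(M − β) > 1. So v₁ beats every other bid by a fixed margin, and (NR) forces bᵢ = v₁ with probability one. Against this bid, no other agent can profit in the auction. Bidding 0 is then best by margin β, and (NR) forces it too. Thus

$$U_i=v_i-(n-1)\beta,\qquad R=0 .$$

**Part 1.** Without payments, U₁⁰ + U₂⁰ ≤ v₁. The two unilateral guarantees sum to v₁ + v₂ − 2(n − 1)β, which exceeds v₁ for small β. So one of the two players gains by deviating.

**Part 2.** Let player 1 use P₁, and let the others pay nothing. Then R = 0 and ΣUᵢ = v₁. Player 1 cannot obtain more than v₁, so she gains at most (n − 1)β by deviating.

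Suppose n ≥ 3 and a player j ≠ 1 deviates. Leaving the bid v₁ costs agent 1 at least 2M, of which j can reimburse at most M. Staying costs at most (n − 1)β < M, and v₁ is weakly dominant in the auction itself. So agent 1 still bids v₁, and Uⱼ ≤ β.

Suppose instead that n = 2, agent 2 bids at most v₂, and player 2 deviates. The net transfer z from agent 1 to agent 2 is at most β when b₁ = v₁, and is nonnegative otherwise. Applying (NR) to agent 1's bid v₁ gives

$$(v_1-v_2)\Pr[\text{agent 2 wins}]+\mathrm E\big[z\,\mathbf 1[b_1\ne v_1]\big]\le\beta .$$

Both terms are nonnegative, so U₂ ≤ βv₂/(v₁ − v₂) + 2β.

In either case every deviation gains O(β). Taking β small enough proves the theorem. ∎

## 5. Why the three premises are needed

Nothing above depends on this section.

The examples use scripted agents, a standard device (see [2]). An agent follows a script as long as its regret is at most T^(2/3) and every bid the script may call for is within T^(2/3) of its best score. Otherwise it switches permanently to Hedge, with weights computed from the whole history. In Example 1, Hedge runs on a grid of mesh 1/T.

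Hedge is mean-based [7]. By its usual potential bound, it earns the subsequent increase in the best score, minus o(T). So these agents are mean-based and no-regret.

### Example 1: Theorem 1 can fail on [0,1] without its proviso

Let n = 2 and v₁ = v₂ = 1. We use the distribution F(x) = 1/(e(1 − x)) on [0, 1 − 1/e] from [5]. It satisfies E[1 − x] = 2/e.

Fix a typical sequence of independent samples from F, so that its empirical counts over the first t terms are uniformly accurate to O(√(t log t)). Use each sample x for two consecutive rounds. In the game without payments, the script has the agents bid x + 2t/T² and x + (2t + 1)/T² in round t, taking turns to win.

Both bids beat all earlier bids that came from samples at most x. Up to errors o(T^(2/3)), both therefore have score t/e, no bid scores more, and each agent has earned t/e. The script is never abandoned, and U₁⁰ = U₂⁰ = 1/e.

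Now let player i alone use any policy, and let α be the other player's payoff. By (NR), (1 − x) Pr[bᵢ < x] ≤ α for all x. Hence

$$U_i+\alpha\le \mathrm E[1-b_i]\le\int_0^1\min\Big(1,\frac{\alpha}{1-x}\Big)dx=\alpha+\alpha\ln\frac1\alpha .$$

So Uᵢ ≤ 1/e, and zero payments are an equilibrium. Both parts of the theorem fail.

### Example 2: Theorem 1(2) can fail if refunds count against M

Let n = 2, let v₂ lie on the grid, and put g = h − δ > 0. Each player pays M whenever her agent loses with a bid below g. Player 1 also pays δ at (g, g).

The script tries every bid pair once, which reveals the net transfers. It then plays a fixed, possibly mixed, Nash equilibrium of the resulting finite game. By Hoeffding's inequality, it is abandoned with probability o(1).

Let the script select (h, h) without payments and (g, g) under the stated policies. Then U₁ = v₁ − h = U₁⁰ and U₂ = δ. We check that neither player gains by deviating, whichever Nash equilibrium follows.

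*Player 1 deviates.* Agent 2's bid h gives U₂ ≥ δ Pr[b₁ < h]. Let m be agent 1's lowest bid.

- If m ≥ g, then U₁ + U₂ ≤ v₁ − h + δ Pr[b₁ < h], so U₁ ≤ v₁ − h.
- If m < g, then U₂ > 0. Agent 2's bids at most m earn at most 0, so they are not played. Hence m always loses, and U₁ ≤ 0.

*Player 2 deviates.* Agent 1's bid h gives U₁ ≥ (v₁ − h) Pr[b₂ ≤ h]. Let m be agent 2's lowest bid.

- If agent 1 never bids below min(m, g), then m earns at most δ, so U₂ ≤ δ.
- Otherwise, those low bids of agent 1 always lose and have nonpositive payoff in every profile played. So U₁ = 0, their net transfers are zero, and m ≥ v₂. Hence U₂ ≤ 0.

This is an equilibrium in which player 1 is not strictly better off.

The example is also compatible with the convention in [1] that an indifferent player drops a payment. If player 1 merely lowers some payments, let the script select the Nash equilibrium (v₂, v₂). If player 2 does so, let it select (h, h). The deviator then strictly loses.

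### Example 3: Theorem 2(2) can fail for n = 2 with overbidding

Take a bid c ∉ {0, v₁}. Both agents bid c in round 1. If the net transfer is zero, the script then plays (v₁, 0) forever. Otherwise it plays (0, v₁) forever. Any no-regret algorithm can serve as the fallback.

From any pair of policies, player 1 can copy her opponent's payments, making all net transfers zero, and earn v₁. Player 2 can copy her opponent's payments everywhere except at (c, c), and earn v₂. In both cases the scripted profile is a Nash equilibrium of the agents' game, so the script is kept.

Since U₁ + U₂ ≤ v₁, no pair of policies is an ε-equilibrium for ε < v₂/2.
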